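# Universality from the Non-Perturbative Flow Equation: Proofs for O(N) Models in the Local Potential Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the flow of the effective average potential of $O(N)$ models in the local potential approximation with the optimized cutoff, for every integer $N\ge1$ and all $2<d<4$. The potential is not expanded and no coupling is assumed small. We prove that among potentials convex in $\varphi^2$ there is exactly one non-Gaussian scaling solution. It has one relevant and no marginal symmetric direction, and $1/2<\nu<1/(d-2)$. Every critical trajectory in this class converges to it. Near the transition the equation of state tends to a universal function of Widom form, and the microscopic model enters through a single amplitude.

## 1 Introduction

### 1.1 From numerical flows to proofs

A uniaxial magnet and a simple fluid have little in common at the scale of atoms, yet near their critical points they share one equation of state. The renormalization group explains this in three steps. There is a fixed point with a single unstable direction. Critical systems flow to it, whatever their microscopic couplings. Nearly critical systems leave it along one curve, which determines their macroscopic behavior. In three dimensions the fixed point is strongly coupled, and each step is hard to establish.

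Berges, Tetradis and Wetterich [1] showed that truncations of the flow equation for the effective average action realize this picture quantitatively. At finite $N$, the approach to the scaling solution, the loss of microscopic information and the Widom form of the equation of state are observed there by numerical integration. Later work has greatly increased the precision [2]; see [3] for a review.

Rigorous results on the non-Gaussian fixed point come mainly from hierarchical models, of which the local potential approximation is a continuous version. The fixed point and its neighborhood have been controlled near the upper critical dimension [4] and at large $N$ [5]. Koch and Wittwer constructed it for $N=1$, $d=3$ [6]. In the local potential approximation, Felder constructed the critical and multicritical fixed points for $N=1$ [7]. Lima, whose paper also treats $O(N)$ models, proved uniqueness of the infrared fixed point for $3\le d<4$ [8]. We take the scope of this last result from the survey [9], which notes how few global results exist.

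### 1.2 Aim and scope

We prove all three steps for the local potential flow. We claim no novelty for the existence of the fixed point, or for uniqueness when $3\le d<4$. To our knowledge the following results are new:

- uniqueness, within the class defined below, throughout $2<d<4$ and for all $N$;
- the count of relevant and marginal directions, and the bounds on $\nu$;
- convergence of all critical trajectories in this class, at any coupling;
- existence and universality of the scaling limit of the equation of state.

Some restriction on the potentials is needed, since additional fixed points are found numerically at large $N$, even for $d=3$ [10]. Our class contains the quartic potentials and is preserved by the flow. The results concern the truncated equation. They are not theorems about the full field theory, and they give no new numerical exponents.

Section 2 sets up the flow and states the results. Section 3 treats the scaling solution, section 4 the phase structure and section 5 the equation of state. The appendix collects general estimates.

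## 2 Flow equation for the average potential

### 2.1 Scaling form

We start from the flow equation for $U_k$ in section 2.4 of [1], with $Z_k=1$ and Litim's cutoff $R_k=(k^2-q^2)\Theta(k^2-q^2)$ [11]. We set $\Lambda=1$, $\rho=\varphi^2/2$ and
$$\tau=-\ln k,\qquad a=\tfrac{d-2}{2},\qquad b=\tfrac{d+2}{2},\qquad u=k^{-d}U_k,\qquad \tilde\varphi=k^{-a}\varphi .$$
After a constant rescaling of field and potential,
$$\partial_\tau u=du-a\tilde\varphi u_{\tilde\varphi}-\frac{N-1}{1+u_{\tilde\varphi}/\tilde\varphi}-\frac1{1+u_{\tilde\varphi\tilde\varphi}} .\tag{2.1}$$

We use the source $J=\tilde\varphi+u_{\tilde\varphi}$ as independent variable. This is the Legendre map that links (2.1) to Polchinski's equation [12]. Write $\tilde\varphi=M(\tau,J)=JF(\tau,J)$, with primes for $\partial_J$. The two propagators in (2.1) are then $F$ and $M'$. Differentiating (2.1) and inverting gives
$$\partial_\tau M=\mathcal DM+2MM'-bJM'+aM,\qquad \mathcal DM=M''+(N-1)(M/J)',\tag{2.2}$$
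or equivalently
$$\partial_\tau F=F''+\frac{N+1}{J}F'+(2F-b)JF'+2F(F-1).\tag{2.3}$$
The Gaussian fixed point is $F\equiv1$. The difference $z=F^1-F^2$ of two solutions obeys
$$\partial_\tau z=z''+\Big[\frac{N+1}J+(F^1+F^2-b)J\Big]z'+\big[F^1+F^2+(M^1+M^2)'-2\big]z.\tag{2.4}$$

### 2.2 General properties

We call a smooth, even, positive function $F$ *admissible* if, for $J\ge0$,
$$F'\le0,\qquad M'\ge0,\qquad F(\infty)<1 .$$
These conditions say that $U_k$ is convex in $\rho$, that $U_k+k^2\rho$ is convex in $\varphi$, and that $U_k$ increases at large field. They imply $0\le M'\le F\le F(0)$. The following properties are proved in the appendix.

1. Admissible data have a unique admissible solution for all $\tau\ge0$, with $F$ bounded on finite time intervals. The comparison principle holds. A bound on $F(\tau,0)$ bounds all derivatives locally after unit time.

2. If initially $M\le A_0+\sigma_0J$ with $0<\sigma_0<1$, then $M\le C(A_0e^{a\tau}+e^{-2\tau}J)$ with $C=C(\sigma_0)$.

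3. For $H>0$ the *equation of state*
$$\varphi(H)=\lim_{\tau\to\infty}e^{-a\tau}M(\tau,e^{b\tau}H)\tag{2.5}$$
exists and is positive. It inverts $H=\partial U_{k\to0}/\partial\varphi$. The error in (2.5) is at most $C(A_0,\sigma_0,H)e^{-\tau}$. The function $\varphi$ is nondecreasing and $\varphi/H$ is nonincreasing.

4. Let $z\ge0$, $z\not\equiv0$ solve a radial linear equation such as (2.4). Suppose its coefficients converge locally uniformly, as $\tau\to\infty$, to those of a self-adjoint operator with a positive eigenvalue. Then $z$ grows exponentially on some ball.

### 2.3 Initial conditions and results

A *regular family* is a curve $\kappa\mapsto F_\Lambda^\kappa$ of admissible data that is $C^1$ in the supremum norm, with $\partial_\kappa F^\kappa_\Lambda\ge0$ and not identically zero. Increasing $\kappa$ corresponds to lowering the temperature. There are two main examples.

- The potentials $U_\Lambda=\frac g2(\rho-\kappa)^2$, with $g>0$ fixed and $g\kappa<1$.
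- The family $\kappa M(\kappa J)$, $\kappa>0$, for any admissible $M$ with $F(\infty)=0$. This covers quartic potentials of any strength. It also covers spins of fixed length, $M=I_{N/2}(J)/I_{N/2-1}(J)$.

Let $2<d<4$ and $N=1,2,\dots$. We prove three statements.

**I. Scaling solution.** *Equation (2.3) has exactly one nonconstant, smooth, even stationary solution $F_*$ with $F_*>0$, $F_*'\le0$ and $M_*'\ge0$. It tends to zero at infinity. The linearized flow, in the Hilbert space of section 3.4, has discrete spectrum $\lambda_1>0>\lambda_2>\dots$. The exponent $\nu=1/\lambda_1$ obeys $1/2<\nu<1/(d-2)$.*

**II. Phase structure.** *Every admissible trajectory either is symmetric (the susceptibility $\chi=\sup_H\varphi/H$ is finite), or is ordered ($\varphi(0^+)>0$), or converges exponentially to $F_*$. A regular family that contains both phases has exactly one member $\kappa_c$ of the third kind.*

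**III. Equation of state.** *There is a positive function $\mathcal M$, depending only on $N$ and $d$, such that each of these families has a constant $C_T>0$ with*
$$\lim_{\ell\to\infty}e^{a\ell}\,\varphi\big(e^{-b\ell}H;\ \kappa_c+xe^{-\ell/\nu}\big)=\mathcal M(H,C_Tx)\qquad(H>0,\ x\in\mathbb R).\tag{2.6}$$
*It has the Widom form $\mathcal M(H,x)=H^{1/\delta}\mathcal M(1,xH^{-1/\beta\delta})$, with $\delta=b/a$ and $\beta=a\nu$. As $\epsilon=\kappa-\kappa_c\to0$, one has $\varphi(0^+)\asymp\epsilon^\beta$ for $\epsilon>0$ and $\chi\asymp|\epsilon|^{-2\nu}$ for $\epsilon<0$.*

Here $\asymp$ means that the ratio stays between two positive constants.

## 3 The scaling solution

### 3.1 Existence and shape

Let a dot denote $J\partial_J$ and put $\theta=-\dot F/F$, so that $M'=F(1-\theta)$. The conditions in I mean $0\le\theta\le1$. The stationary equation reads
$$\dot\theta=-\theta(N-\theta)+J^2E,\qquad E=2F(1-\theta)+b\theta-2 .\tag{3.1}$$
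Regular solutions are labeled by $F_0=F(0)$. Near the origin $\theta=2(F_0-1)J^2/(N+2)+O(J^4)$, so we need $F_0>1$. We follow each solution while $0<\theta<1$.

Both boundaries are crossed transversally. If $\theta=\dot\theta=0$ at some $J>0$, then $F\equiv1$. If $\theta=1$ and $\dot\theta=0$, then $M'=M''=0$. Equation (A.2) then gives $M'''<0$ for $N>1$, or $M'\equiv0$ for $N=1$. Both contradict $M'>0$ at smaller $J$.

Differentiating (3.1) gives
$$\ddot\theta=[2\theta+2-N+(b-2F)J^2]\,\dot\theta-2\theta(1-\theta)\Sigma,\qquad \Sigma=J^2F-\frac{N-\theta}{1-\theta}.\tag{3.2}$$
At a zero of $\dot\theta$ this equals $2J^2[F(1-\theta)(2-\theta)+b\theta-2]$, which is positive for $\theta\ge2/b$. Hence a solution that reaches $\theta=2/b$ keeps increasing. It must then reach $\theta=1$, since $E$ stays above a positive constant.

**Existence.** We use a shooting argument, as in [7]. The values of $F_0$ for which $\theta$ exits through $0$, and those for which it exits through $1$, form disjoint open sets. Neither is empty.

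- For $F_0\to1$, the ratio $(F-1)/(F_0-1)$ tends to ${}_1F_1(-1/a;N/2+1;aJ^2/2)$. Its derivative is proportional to a Kummer function with first parameter $1-1/a<0$, and so changes sign. The exit is through $0$.
- For $F_0\to\infty$, the function $F_0^{-1/2}M(F_0^{-1/2}j)$ tends to $\sqrt N\,I_{N/2}(\sqrt Nj)/I_{N/2-1}(\sqrt Nj)$. This limit is bounded and has $0<\theta<1$, so its $\theta$ exceeds $2/b$ somewhere. The exit is through $1$.

Some $F_0$ therefore lies in neither set. The corresponding solutions are exactly those sought in I, and they obey $0<\theta<2/b$ for all $J>0$.

**Monotonicity.** Suppose that $\dot\theta$ has a first zero for such a solution. There $\Sigma\ge0$ by (3.2). Since $N\ge1$, we have $\dot\Sigma>0$ wherever $\dot\theta\le0$. Equation (3.2) then keeps $\dot\theta<0$ for all larger $J$.

If $F\ge1$ everywhere, then $E\ge a\theta$, and (3.1) makes $\dot\theta$ positive at large $J$. Otherwise $F(\infty)<1$, and one of $\theta(\infty)$, $F(\infty)$ vanishes. Then $E$ has a negative limit and $\dot\theta\to-\infty$. Both cases are impossible.

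Thus $\theta$ increases strictly and $F\to0$. Since $E$ must tend to zero, $\theta\to2/b$.

### 3.2 A basic inequality

Define
$$Y=\frac{\dot\theta}{\theta(1-\theta)}>0,\qquad D=Y-\frac{2-b\theta}a .$$
Eliminating $F$ between (3.1) and (3.2) gives
$$(1-\theta)\dot Y=\Phi+aJ^2D,\qquad \Phi=(N-\theta)(2-\theta)+(2-\theta-N)Y-(1-\theta)^2Y^2 .\tag{3.3}$$
Near the origin,
$$Y=2+y_0\theta+O(\theta^2),\qquad (N+4)\,y_0=4-N-\frac{(4-d)(N+2)}{2(F_0-1)} .\tag{3.4}$$
The rest of section 3 depends on the inequality
$$D<0\quad\text{for all }J.\tag{3.5}$$

To prove it, put $c=b/a>3$ and $X=c(1-\theta)$. Then $X$ decreases from $c$ to $1$, and $D=1+Y-X$ starts at $3-c<0$. With $\bar X=(1-1/c)X$, equation (3.3) becomes
$$(1-\theta)\dot D=S(X)+(aJ^2+P)D,\qquad S=(N-1)(2-\bar X)+\frac{X^3(c+3-2X)}{c^2},\tag{3.6}$$
where $P$ is a polynomial in $\theta$ and $Y$. Suppose $D$ has a first zero, at $X=X_1$. Then $S(X_1)\ge0$. We show that $S>0$ on $[1,X_1)$. For $N=1$ this is immediate.

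For $N\ge2$ we first bound $X_1$. At $Y=11/5$ the function $\Phi$ decreases with $N$, so
$$\Phi\le\Phi|_{N=2}=-\tfrac1{25}(96\theta^2-87\theta+21)<0 .$$
By (3.3), $Y$ cannot reach $11/5$ while $D\le0$. Hence $X_1<16/5$.

It now suffices to show that $S/X^3$ has negative derivative wherever $S\ge0$ and $X\le16/5$. We have
$$\frac{d}{dX}\frac S{X^3}=\frac{2(N-1)(\bar X-3)}{X^4}-\frac2{c^2}.\tag{3.7}$$
This is negative if $\bar X\le3$. If $\bar X>3$, then $S\ge0$ implies
$$1\le N-1<X^3(c-3)/c^2<33(c-3)/c^2 .$$
This forces $c<30$, and hence $\bar X-3<1/10$. The first term in (3.7) is then below $2(c-3)/(10Xc^2)<2/c^2$, as required.

So $S>0$ on $[1,X_1)$, and (3.6) gives $D>0$ beyond the first zero. At large $J$, (3.6) bounds $\dot D$ below by a positive constant whenever $0\le D\le1$. Eventually $D\ge1$, and thus $Y\ge1$. This contradicts $\theta\to2/b$ and proves (3.5).

As a consequence, the function $K=(2-b\theta)/M'$ is strictly increasing:
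$$\dot K/K=-a\theta D/(2-b\theta)>0 .\tag{3.8}$$
Moreover $Y\to0$, and $J^2(2-b\theta)\ge K(0)JM(1-\theta)\to\infty$.

### 3.3 Uniqueness

Take two such solutions with $F_0^1>F_0^2$, and regard $J_i$ and $Y_i$ as functions of $\theta\in(0,2/b)$. Put $\xi=\ln(J_2/J_1)$ and $\zeta=Y_1-Y_2$. By (3.4) and the expansion of $\theta$, both are positive for small $\theta$. From (3.3),
$$\frac{d\xi}{d\theta}=\frac{\zeta}{\theta(1-\theta)Y_1Y_2},$$
$$\theta(1-\theta)^2\frac{d\zeta}{d\theta}=\Big[\frac{J_1^2(2-b\theta)-(N-\theta)(2-\theta)}{Y_1Y_2}-(1-\theta)^2\Big]\zeta-\frac{aD_2}{Y_2}(J_2^2-J_1^2).\tag{3.9}$$
Because $D_2<0$, neither $\xi$ nor $\zeta$ can be the first to vanish, so both stay positive. The bracket is positive near $\theta=2/b$, so $\zeta$ eventually increases. But $Y_1$ and $Y_2$ both tend to zero. The solution is therefore unique.

### 3.4 Stability and the exponent $\nu$

In this subsection $F=F_*$. The linearized flow is
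$$\mathcal Lz=w^{-1}(wz')'+2(F+M'-1)z,\qquad w=J^{N+1}\exp\int_0^J(2M-bj)\,dj .$$
The field-independent part of $u$ does not appear. The operator is self-adjoint in $L^2(w\,dJ)$, whose norm we write $\|\cdot\|$. Integrating $z^2(Jw)'$ by parts gives
$$\|Jz\|\le C(\|z'\|+\|z\|).\tag{3.10}$$
So the spectrum is discrete, and the top eigenfunction $z_1$ is positive. Smooth even functions $z$ with $z$ and $\mathcal Lz$ bounded lie in the domain.

Inserting the variations $M\to sM$ and $M\to sM(sJ)$ in (2.2) yields
$$\mathcal LF=2FM',\qquad \mathcal L[(2-\theta)F]=2FM'K .\tag{3.11}$$
Pairing the first identity with $z_1$ shows that $\lambda_1>0$.

Let $z_0=\partial F/\partial F_0$ be the regular solution of $\mathcal Lz_0=0$. The linearization of (3.9) has the same sign structure as (3.9). It shows that $\partial\ln J/\partial F_0<0$ at fixed $\theta$. Hence, at fixed $J$,
$$-J(z_0/F)'=\partial\theta/\partial F_0>0 .$$
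Thus $z_0$ has at most one zero. By Sturm's oscillation theorem, $\mathcal L$ has at most one positive eigenvalue.

To exclude a zero eigenvalue we use an argument of Kwong's type [13]. If $z_0\in L^2(w\,dJ)$, then by (3.11) it is orthogonal to $FM'(K-K_1)$ for every constant $K_1$. Choose $K_1$ as the value of $K$ at the zero of $z_0$, or $K_1=0$ if there is none. By (3.8) the integrand has one sign, which is a contradiction. Hence $\omega=-\lambda_2>0$.

**Bounds on $\nu$.** A perturbation $\delta u$ of the potential corresponds to $z=-J^{-1}\partial_J\,\delta u(M(J))$. Applying the linearization of (2.1) to $\tilde\rho=\tilde\varphi^2/2$ and to $\partial u/\partial\tilde\rho$ gives
$$(\mathcal L-2)(FM')=\frac1J\big[(N-1)F^2+M'^2\big]',\qquad(\mathcal L-d+2)\frac{\theta}{J^2F}=-\frac2J\Big[\frac{\theta(1-\theta)}{J^2F}\Big]' .$$
The first right-hand side is negative, since $F$ and $M'$ decrease. Pairing with $z_1$ gives $\lambda_1<2$.

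The second right-hand side is positive provided $T=(1-2\theta)Y-2+\theta<0$. This holds near the origin, because $y_0<1$. At a zero of $T$ one has $\theta<1/2$, $Y>2$ and
$$\Phi=-2N\theta Y-\theta^2Y^2-\theta(2-\theta)<0 .$$
By (3.3) and (3.5), $\dot T=(1-2\theta)\dot Y+(1-2Y)\dot\theta<0$ there, so there is no first zero. Pairing with $z_1$ gives $\lambda_1>d-2$. This completes the proof of I.

## 4 Renormalization flow and phase structure

### 4.1 The two phases

If $F(\tau,0)<1$ at some time, comparison with a constant solution gives $F\le Ce^{-2\tau}$. Then $\chi<\infty$ and the trajectory is symmetric.

For the ordered phase take $\mu=\frac2\pi\arctan J$. It obeys $\mu\le\min(J,1)$ and $\mu'\le2/(1+J)^2$. For some constant $C_1$ it also obeys $\mathcal D\mu-bJ\mu'\ge-C_1(1+J)\mu\mu'$. For $M=A\mu$ with $A>0$, the right-hand side of (2.2) is therefore at least
$$aA\mu+A\mu\mu'\,[2A-C_1(1+J)]\ \ge\ a(A-A_*)\mu,\qquad A_*=C_1^2/4a .$$
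Thus $A(\tau)\mu$ is a subsolution if $\partial_\tau A=a(A-A_*)$. Admissibility gives $M(\tau_0,J)\ge M(\tau_0,1)\mu(J)$. So if $M(\tau_0,1)>A_*$ at some time, then
$$\varphi(0^+)\ge e^{-a\tau_0}\big[M(\tau_0,1)-A_*\big]>0 .\tag{4.1}$$

Both criteria are open conditions on the initial data. The second example of section 2.3 always contains both phases. The first does so for $g<2/A_*^2$, since $M_\Lambda(1)\ge\sqrt{2\kappa}$ for $\kappa>0$.

We call the remaining trajectories *critical*. They obey $F(\tau,0)\ge1$ and $M(\tau,1)\le A_*$ for all $\tau$.

### 4.2 Approach to the scaling solution

**Bounds.** Suppose $M(\tau,1)\le A$ during some time interval. For large $B$, the function $2A(1-e^{-BJ})$ is a stationary supersolution of (2.2) on $[0,1/B]$. It exceeds $M$ at $J=1/B$. It also exceeds $M$ initially, if $AB$ is at least the initial value of $F(0)$. Hence
$$F(\tau,0)\le2AB\tag{4.2}$$
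throughout the interval. In particular, a critical trajectory is bounded, and locally so are all its derivatives.

There is also an $R$ such that $F(\tau,R)\le1+a/4$ for all $\tau\ge1$. Otherwise a limit of time translates would be a bounded solution with $F\ge1+a/4$ everywhere initially. By comparison with a constant solution, it would blow up in finite time.

**Convergence.** We use the gradient structure found by Zumbach [14]. Let $d\gamma=J^{N-1}e^{-aJ^2/2}dJ$ and $\psi\propto\exp\int_0^J(M-j)\,dj$, normalized by $\int\psi^2d\gamma=1$. Equation (2.2) becomes
$$\partial_\tau\psi=\psi''+\Big(\frac{N-1}J-aJ\Big)\psi'+d\,\psi\ln\psi+c_0(\tau)\psi ,$$
and therefore
$$\frac{d}{d\tau}\int\big(\psi'^2-d\,\psi^2\ln\psi\big)d\gamma=-2\int(\partial_\tau\psi)^2d\gamma .\tag{4.3}$$
The bounds above give $\psi\le Ce^{aJ^2/8}$, and $\ln\psi$ and $\partial_\tau\psi/\psi$ are $O(1+J^2)$. This justifies the integration by parts and bounds the functional in (4.3).

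All limit points of the trajectory are therefore stationary. By I they equal $1$ or $F_*$. The set of limit points is connected, so the trajectory converges locally smoothly to one of the two.

The Gaussian limit is impossible. The function $Q=-F'/J$ is nonnegative, and it is not identically zero because $F(0)\ge1>F(\infty)$. It obeys (A.1). For $F\to1$ the limiting operator in (A.1) has the eigenvalue $4-d>0$. By property 4, $Q$ would grow, although it must tend to zero. Hence $F\to F_*$.

### 4.3 The critical point

Two distinct critical trajectories cannot obey $F^1\ge F^2$. Their difference would solve (2.4) with limiting operator $\mathcal L$, and so would grow by property 4.

In a regular family with both phases, the symmetric and ordered members form disjoint open intervals. The set between them is nonempty, and by the preceding remark it is a single point. This proves II, apart from the exponential rate, which is obtained next.

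## 5 Universal critical equation of state

### 5.1 Flow near the scaling solution

The linear analysis must be made to control the nonlinear flow, including large fields. We do this with an invariant cone, a standard device for parabolic equations [15].

For two trajectories put $z=F^1-F^2$ and $p=F^1+F^2-2F_*$. Equation (2.4) reads
$$\partial_\tau z=\mathcal Lz+J^{-1}(J^2pz)' .\tag{5.1}$$
Write $z=\alpha z_1+z_\perp$, with $\|z_1\|=1$ and $r=\|z_\perp\|$. We use two distances from the fixed point,
$$n=\|F^1-F_*\|+\|F^2-F_*\|,\qquad \Delta=\sup_J\big(|p|+|(Jp)'|\big).$$

All trajectories considered below enter the region of small $n$ with a common bound on $F(\tau,0)$. While $n$ stays small, monotonicity gives $F^i(\tau,1)\le F_*(0)+1$. Then (4.2) keeps $F^i$ and its local derivatives bounded. At large $J$ we use that $0\le M'\le F$, that $F$ decreases, and that $F_*(\infty)=0$. It follows that $\Delta\to0$ uniformly as $n\to0$.

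Projecting (5.1) on $z_1$ gives
$$\partial_\tau\alpha-\lambda_1\alpha=-\langle z,pG\rangle,\qquad G=Jz_1'+[N+(2F_*-b)J^2]z_1 .$$
The potential term of $\mathcal L-\lambda_1$ is negative at large $J$, so $z_1$ is bounded by the maximum principle. Integrating the eigenvalue equation from infinity bounds $Jz_1'$. Hence $G=O(1+J^2)$, and $\|pG\|^2\le\sup|p|\,\|p\|\,\|G^2\|\le Cn$.

For the orthogonal part put $\mathcal Q=-\langle z_\perp,\mathcal Lz_\perp\rangle\ge\omega r^2$. By (3.10), $\mathcal Q$ controls $\|z_\perp'\|^2$ and $\|Jz_\perp\|^2$. The last term of (5.1) thus contributes at most $C\Delta(\mathcal Q+\alpha^2)$ to $\partial_\tau r^2$. For small $n$ we obtain
$$|\partial_\tau\alpha-\lambda_1\alpha|\le Cn^{1/2}(|\alpha|+r),\qquad \partial_\tau r^2\le-\omega r^2+\tfrac\omega2\alpha^2 .\tag{5.2}$$
The same estimates hold for solutions of the linearized equation, where $F^1=F^2$ in the coefficients.

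While $n$ is small, (5.2) has the following consequences.

- The cone $r\le|\alpha|$ is forward invariant, and a nonzero solution on its boundary moves strictly inside.
- In the cone, $\partial_\tau\ln|\alpha|=\lambda_1+O(n^{1/2})\ge\lambda_1/2$.
- Outside the cone, $r$ decays at rate at least $\omega/4$.

Apply this to a critical trajectory $F^0$ and to $F_*$. Their difference tends to zero, so at late times it either vanishes or stays outside the cone. Hence
$$\|F^0-F_*\|\le Ce^{-\omega\tau/4},\tag{5.3}$$
which completes II.

### 5.2 The scaling limit

Let $F^\epsilon$ be the trajectory with $\kappa=\kappa_c+\epsilon$. By (2.4), the quotient $(F^\epsilon-F^0)/\epsilon$ is bounded on finite time intervals. By compactness and uniqueness it converges, locally and in norm, to the solution $z^0\ge0$ of the linearized equation with initial value $\partial_\kappa F_\Lambda$.

By property 4, $z^0$ grows. It therefore lies strictly inside the cone from some large time $\tau_0$ on. By (5.2) and (5.3), the limit
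$$C_T=\lim_{\tau\to\infty}e^{-\lambda_1\tau}\langle z_1,z^0(\tau)\rangle$$
exists and is positive.

For small $\epsilon$, the difference $F^\epsilon-F^0$ also lies in the cone at $\tau_0$. As long as its component $\alpha$ is below a small constant, we have $n\le Ce^{-\omega\tau/4}+2|\alpha|$, and $|\alpha|$ grows exponentially. Integrating (5.2) for $\tau\ge\tau_1\ge\tau_0$ gives
$$\alpha(\tau)=\alpha(\tau_1)\,e^{\lambda_1(\tau-\tau_1)}\exp O\big(e^{-\omega\tau_1/8}+|\alpha(\tau)|^{1/2}\big).\tag{5.4}$$

Now set $\epsilon=xe^{-\lambda_1\ell}$, $\tau=\ell+s$ and $y=C_Tx$. Choose $s_0$ so that $|y|e^{\lambda_1s_0}$ is small. For large $\ell$, (5.4) keeps the trajectory near $F_*$ up to $s=s_0$. At that time $F(0)$ is uniformly bounded and $F(R)<1/2$ for a fixed $R$. So $M\le A_0+J/2$ with $A_0$ independent of $\ell$, and the bounds of appendix A apply uniformly at later times.

Every sequence $\ell\to\infty$ therefore has a subsequence along which $F^\epsilon(\ell+s)$ converges to an admissible solution $\hat F(s)$, defined for all real $s$. Letting $\ell\to\infty$ and then $\tau_1\to\infty$ in (5.4), we find
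$$\|\hat F-F_*\|=O(e^{\lambda_1s}),\qquad e^{-\lambda_1s}\langle z_1,\hat F-F_*\rangle\to y\qquad(s\to-\infty).\tag{5.5}$$

**These conditions determine $\hat F$.** Consider the difference of two such limits with the same $y$, which may come from different families. Suppose it lies outside the cone at some sufficiently negative time. Then it does so at all earlier times, and $r\to\infty$ as $s\to-\infty$. This contradicts (5.5), so the difference lies in the cone.

Since $n^{1/2}$ is integrable at $-\infty$, either $\alpha\equiv0$ or $e^{-\lambda_1s}\alpha$ has a nonzero limit. By (5.5) that limit is $y-y=0$. The difference therefore vanishes.

The full limit $\ell\to\infty$ thus exists, and $\hat F=\hat F_y$ depends only on $N$, $d$ and $y$. We define
$$\mathcal M(H,y)=\lim_{s\to\infty}e^{-as}\hat M_y(s,e^{bs}H)>0 .$$
The left-hand side of (2.6) is $\lim_\ell\lim_s e^{-as}M^\epsilon(\ell+s,e^{bs}H)$. By property 3 the inner limit is uniform in $\ell$. The limits may be exchanged, which proves (2.6).

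Uniqueness also gives $\hat F_y(s+\ell)=\hat F_{ye^{\lambda_1\ell}}(s)$. Hence
$$\mathcal M(e^{b\ell}H,e^{\ell/\nu}y)=e^{a\ell}\mathcal M(H,y),$$
which is the Widom form.

### 5.3 Critical exponents

For $x=0$, equation (2.6) gives $\varphi(H)\sim\mathcal M(1,0)H^{1/\delta}$.

For $x=1$, comparison gives $\hat F\ge F_*$, and $\hat F\ne F_*$. This trajectory is not symmetric, and by section 4.3 it is not critical. So $\hat M(s_1,1)>A_*$ for some $s_1$. The same holds, with a fixed margin, for $M^\epsilon(\ell+s_1,1)$ at large $\ell$. Then (4.1) gives $\varphi(0^+)\ge\text{const}\cdot e^{-a\ell}$. Conversely, $\varphi(0^+)\le\varphi(e^{-b\ell})\le Ce^{-a\ell}$ by (2.6). Hence $\varphi(0^+)\asymp\epsilon^{a\nu}$.

For $x=-1$, the same reasoning gives $\hat F(s_1,0)<1$ for some $s_1$. Then $F^\epsilon\le Ce^{-2(\tau-\ell)}$ at later times, and $\chi\le Ce^{2\ell}$. Conversely, $\chi\ge e^{b\ell}\varphi(e^{-b\ell})\ge\text{const}\cdot e^{2\ell}$. Hence $\chi\asymp|\epsilon|^{-2\nu}$. This completes III.

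## 6 Summary

(1) Among potentials convex in $\rho$, the local potential flow has one non-Gaussian scaling solution for each $N\ge1$ and $2<d<4$. Its uniqueness and its stability both follow from the inequality (3.5).

(2) This solution attracts every critical admissible trajectory. The critical equation of state is universal, with $\beta=\nu(d-2)/2$, $\gamma=2\nu$ and $\delta=(d+2)/(d-2)$.

(3) The results extend to a prescribed wave function renormalization $Z_k=k^{-\eta}$. As observed in [1], a constant $\eta$ amounts to replacing $d$ by $2d/(2-\eta)$ and rescaling $\tau$. Whenever this effective dimension lies between 2 and 4, statements I–III apply, with $\delta=(d+2-\eta)/(d-2+\eta)$.

(4) We have not treated a self-consistently running $\eta$, other cutoff functions, or higher orders of the derivative expansion.

## Appendix A: Existence and bounds

We use the maximum principle, local existence and interior estimates for parabolic equations [16]. Radial functions are viewed as functions on a Euclidean space of the appropriate dimension.

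**Comparison and regularity.** If $F$ is bounded and $0\le M'\le F$, equation (2.4) has a bounded potential and a drift of linear growth. This gives uniqueness and comparison. For barriers we apply the same argument to (2.2) on $J>0$, with $M(0)=0$. Since $JF'=M'-F$ is bounded, (2.3) is a heat equation with bounded source, and the interior estimates follow.

**Existence.** Differentiating (2.2) and (2.3) gives, for $Q=-F'/J$ and $V=M'$,
$$\partial_\tau Q=Q''+\Big[\frac{N+3}J+(2F-b)J\Big]Q'+(6F+2M'-2b-2)Q,\tag{A.1}$$
$$\partial_\tau V=V''+\Big[\frac{N-1}J+2M-bJ\Big]V'+2V(V-1)+2(N-1)Q .\tag{A.2}$$
We first solve on $[0,R]$ with $M'(R)=0$. The initial $M'$ is multiplied by a smooth nonincreasing cutoff, which preserves $Q\ge0$. On the boundary $Q=F/R^2$. The maximum principle gives successively $F>0$, $Q\ge0$ and $V\ge0$.

Next let
$$\bar M=A(\tau)(1-e^{-BJ})+\sigma(\tau)J,\qquad\partial_\tau\sigma=2\sigma(\sigma-1),\qquad\partial_\tau A=(a+2\sigma)A,$$
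with $\sigma(0)=\sigma_0$ and $A(0)=2A_0$. For large $B$ it lies above the initial data. It is increasing and concave in $J$, so $\mathcal D\bar M\le\bar M''$. Also $2\bar M-bJ\le2A$. Substitution in (2.2) shows that $\bar M$ is a supersolution on any finite time interval on which $B\ge2A$.

Thus $F\le AB+\sigma$ and $M\le A+\sigma J$, uniformly in $R$. Letting $R\to\infty$ proves property 1. Property 2 follows because $\sigma\le Ce^{-2\tau}$.

**The limit $k\to0$.** The function $m(\tau,h)=e^{-a\tau}M(\tau,e^{b\tau}h)$ obeys
$$\partial_\tau m=\partial_h\Big[e^{-2b\tau}\big(\partial_hm+(N-1)m/h\big)+e^{-2\tau}m^2\Big].$$
We have $m\le C(A_0+h)$ and $0\le\partial_hm\le m/h$. On compact subsets of $h>0$, the function $m$ is therefore uniformly Lipschitz and the bracket is $O(e^{-2\tau})$. Averaging over an interval of length $e^{-\tau}$ gives $|m(\tau',h)-m(\tau,h)|\le Ce^{-\tau}$ for $\tau'>\tau$.

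Finally, $m/h$ is a supersolution of the heat equation in $N+2$ dimensions with the integrable diffusivity $e^{-2b\tau}$. Its limit is therefore positive. This proves property 3.

## Appendix B: Growth of positive perturbations

Let $\mathcal A$ be the limiting operator in property 4, with potential term $W$. On a large ball it has a positive Dirichlet eigenfunction $f$ with eigenvalue $\lambda>0$. For $s>1$,
$$\mathcal Af^s=[s\lambda-(s-1)W]f^s+s(s-1)f^{s-2}f'^2 .$$
Choose $s$ so close to 1 that the bracket exceeds $3\lambda/4$ on the ball. At late times the deviation of the coefficients from their limits contributes $o(1)(f^s+f^{s-1}|f'|)$. By the Cauchy–Schwarz inequality, the two positive terms absorb this.

Hence $e^{\lambda\tau/2}f^s$ is a subsolution at late times. By the strong maximum principle, $z$ lies above a positive multiple of it.
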